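\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}

\theoremstyle{plain}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\numberwithin{equation}{section}

\newcommand*{\defterm}[1]{\textit{#1}}
\newcommand*{\qset}{\mathbb{Q}}
\newcommand*{\Sh}{\mathcal{S}}
\newcommand*{\asc}{\operatorname{asc}}
\newcommand*{\init}{\operatorname{in}}
\newcommand*{\bU}{\mathbf{U}}

\begin{document}

\title[Pruning oriented trees]{Pruning oriented trees: from the shuffle algebra to reconstruction by the chromatic
  quasisymmetric function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The chromatic quasisymmetric function of a directed graph enumerates proper colourings by their colour frequencies and
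  their ascents. Aval, Djenabou \& McNamara, following a question of Alexandersson \& Sulzgruber, conjectured that it
  distinguishes oriented trees; this is the directed counterpart of Stanley's problem on the chromatic symmetric
  function. This paper proves the conjecture for every oriented tree with a single centroid, except when the largest
  branches at the centroid number at least two, all point the same way, and together miss no more vertices than one of
  them contains. No condition is placed on the internal shape or orientation of the branches. In particular, every
  oriented tree with a single centroid and a unique largest branch is determined among all oriented trees. The proof
  encodes rooted trees as polynomials over the shuffle algebra and finds the exact degree of the difference of two such
  polynomials when they agree on Lie elements. Finally, this result is used to show that an arbitrary oriented tree is
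  determined by its own function, that of any one leaf-deleted subtree, and the direction of the deleted edge. The
  conjecture itself remains open for the excluded trees.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The chromatic symmetric function, introduced by Stanley \cite{stanley}, refines the chromatic polynomial of a graph by
recording how often each colour is used. All trees of a given size have the same chromatic polynomial, but no two
non-isomorphic trees are known to have the same chromatic symmetric function, and whether such a pair exists is one of
the best-known problems about this invariant. Shareshian \& Wachs \cite{shareshian_wachs} refined it further, and Ellzey
\cite{ellzey} extended their definition to directed graphs. The \defterm{chromatic quasisymmetric function} of a directed
graph $T$ is
\[
X_T = \sum_{\kappa} q^{\asc(\kappa)} \prod_{v} x_{\kappa(v)},
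\]
where $\kappa$ runs over the proper colourings of the vertices by positive integers, and $\asc(\kappa)$ is the number of
edges $u \to v$ with $\kappa(u) < \kappa(v)$.

This paper is concerned with the corresponding reconstruction problem: does $X_T = X_{T'}$, for oriented trees $T$ and
$T'$, imply that $T$ and $T'$ are isomorphic? The question was raised by Alexandersson \& Sulzgruber
\cite[\S~8]{alexandersson_sulzgruber}, and Aval, Djenabou \& McNamara \cite[Conjecture~1.1]{adm} conjectured that the
answer is positive.

The previously known cases are rather special. Hasebe \& Tsujie \cite{hasebe_tsujie} proved that the strict order
quasisymmetric function, which is the leading coefficient of $X_T$ in $q$, distinguishes those trees whose edges are all
directed away from one vertex. Aval, Djenabou \& McNamara checked the conjecture for trees with at most eleven vertices.
For the quasisymmetric $B$-polynomial of Awan \& Bernardi \cite{awan_bernardi}, which carries at least as much
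information as $X_T$, Narayanan \& Sawant \cite{narayanan_sawant} obtained positive results on oriented paths and on
certain oriented caterpillars. Recently, Hao \& Zhu \cite{hao_zhu} treated stars, double stars, and some caterpillars and
paths for a related non-commutative invariant.

The result proved here depends only on the sizes and directions of the branches at the centroid. Call an oriented tree
with $n \geq 2$ vertices \defterm{tied} if one of the following holds:
\begin{itemize}
\item[T1.] \textit{Two centroids}: some edge separates the tree into two parts of equal size.
\item[T2.] \textit{Parallel largest branches}: there is a single centroid; its largest branches, say $k$ of them with $b$
  vertices each, are joined to it by edges that all point towards it or all point away from it; and $n \leq (k+1)b$.
\end{itemize}
Note that T2 forces $k \geq 2$. The main result (Theorem~\ref{thm:main}) is that \emph{every oriented tree that is not
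  tied is determined, among all oriented trees, by its chromatic quasisymmetric function}. This falls short of the full
conjecture, which is not settled here for tied trees. It does show that both members of any counterexample must be tied.
A second result (Corollary~\ref{corol:leaf}) applies to all oriented trees: $T$ is determined by $X_T$, the function
$X_{T-v}$ for any one leaf $v$, and the direction of the edge at $v$.

Several ingredients of the proof have precedents. Recovering a rooted tree by factorizing a polynomial is the method of
Hasebe \& Tsujie, and of Aliste-Prieto, de~Mier \& Zamora \cite{amz} and Loehr \& Warrington \cite{loehr_warrington} for
undirected trees. The centroid has been used in work on Stanley's problem by Orellana \& Scott \cite{orellana_scott},
Huryn \& Chmutov \cite{huryn_chmutov}, and Crew \cite{crew}. Liu \& Weselcouch \cite{liu_weselcouch} used functionals
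that annihilate products of quasisymmetric functions to isolate connected posets. The cobracket that cuts an edge of an
oriented tree appears in Turaev \cite{turaev}, and the pairing of oriented trees with Lie brackets used below is a
variant of that of Sinha \& Walter \cite{sinha_walter}. The new steps are Theorem~\ref{thm:tight} and
Proposition~\ref{prop:core}, which make it possible to pass from unrooted information to rooted information without an
inductive appeal to the conjecture.

The plan is as follows: Section~\ref{sec:prelim} fixes terminology for trees and for the shuffle algebra.
Section~\ref{sec:rooted} associates a polynomial to each rooted tree and shows that it is a complete invariant.
Section~\ref{sec:unrooted} extracts from this polynomial a functional on Lie elements that does not depend on the root.
Section~\ref{sec:tight} compares the polynomials of two rooted trees that have the same functional.
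Section~\ref{sec:chromatic} establishes what the chromatic quasisymmetric function knows about these objects, and
Section~\ref{sec:reconstruction} proves the main result. Finally, Section~\ref{sec:applications} draws some consequences
and discusses tied trees.

\section{Preliminaries and notation}
\label{sec:prelim}

\subsection{Oriented trees}

An \defterm{oriented tree} is a finite tree with a direction on each edge. Its \defterm{size} $|T|$ is its number of
vertices. Deleting an edge $e$ leaves two \defterm{sides}: $T_e^-$, which contains the tail of $e$, and $T_e^+$, which
contains the head. The \defterm{sign} $\sigma_E$ of a side $E$ is $+1$ if $E = T_e^+$ and $-1$ if $E = T_e^-$. The other
side of the same edge is denoted $T - E$.

A \defterm{rooted tree} is an oriented tree with a distinguished vertex. (Its edges need not be directed away from the
root.) Isomorphisms preserve directions and, where relevant, roots. A \defterm{limb} of a rooted tree $C$ is a side $E$
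that does not contain the root; it is viewed as rooted at the end of the deleted edge, while $C - E$ keeps the root of
$C$. A limb is a \defterm{branch} if the deleted edge is incident with the root.

For an oriented tree $T$ of size $n \geq 2$, let
\[
b(T) = \max_e \min\bigl\{|T_e^-|,|T_e^+|\bigr\}.
\]
A \defterm{centroid} is a vertex at which every branch has size at most $n/2$. Recall that there are two centroids if
$b(T) = n/2$, and exactly one otherwise. In the latter case, the largest branches at the centroid have size $b(T)$, and
they are the only sides of that size.

\subsection{Words and the shuffle algebra}

Let $A = \{a_1,a_2,\ldots\}$ be an alphabet, and give $a_m$ \defterm{weight} $m$. A \defterm{Lie element} is a member of
the smallest subspace of the free associative algebra $\qset\langle A\rangle$ that contains $A$ and is closed under
$[\xi,\eta] = \xi\eta - \eta\xi$.

For a word $w$, let $w^*$ be the linear functional on $\qset\langle A\rangle$ that extracts the coefficient of $w$, and
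write $z_m$ for $a_m^*$. The \defterm{shuffle algebra} $\Sh$ has the $w^*$ as a basis, and $u^*v^*$ is the sum of $w^*$
over all shuffles $w$ of $u$ and $v$, counted with multiplicity. It is a commutative polynomial algebra
\cite[Theorem~6.1]{reutenauer}, and so an integral domain. It is graded by weight, and also by the number of occurrences
of any given letter.

For $\eta \in \qset\langle A\rangle$, define $D_\eta : \Sh \to \Sh$ by $(D_\eta\varphi)(w) = \varphi(w\eta)$. The last
letter of a shuffle comes from one of the two factors, so each $D_{a_m}$ is a derivation. Since
$D_{\xi\eta} = D_\xi D_\eta$, the map $D_\eta$ is a derivation for every Lie element $\eta$.

\subsection{Polynomials}

Let $t$ be an indeterminate of weight $1$. For $H \in \Sh[t]$, the coefficient of $t^m$ is denoted $(H)_m$ and the degree
in $t$ is denoted $\deg H$, with $\deg 0 = -\infty$. Maps on $\Sh$ are applied to polynomials coefficientwise.

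Say that $H$ \defterm{involves} $a_m$ if a word containing $a_m$ occurs in one of its coefficients. Let $\lambda(H)$ be
the largest such $m$, or $0$ if there is none. The grading by occurrences of $a_m$ has two consequences: a product of
non-zero polynomials involves $a_m$ if and only if one of its factors does; and $z_m$ is transcendental over the ring of
polynomials that do not involve $a_m$.

Define linear maps $I : t\Sh[t] \to \Sh$ and $G^\sigma : t\Sh[t] \to \Sh[t]$, for $\sigma = \pm1$, by
\[
I(t^m w^*) = (a_m w)^*, \qquad G^\sigma(H) = H + \sigma I(H).
\]
Both are injective and preserve weight, and $\deg G^\sigma(H) = \deg H$. Evaluating separately on empty and non-empty
words shows that
\begin{equation}
\label{eq:commute}
D_\eta I(H) = I(D_\eta H) + I(H)(\eta),
\end{equation}
where the last term is a scalar.

\section{The polynomial of a rooted tree}
\label{sec:rooted}

This section encodes a rooted tree as an element of $\Sh[t]$ and shows that nothing is lost in doing so.

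For a rooted tree $C$, define recursively
\begin{equation}
\label{eq:defF}
F_C = t\prod_{E} G_E, \qquad f_C = I(F_C),
\end{equation}
where the product is over the branches $E$ of $C$, and $G_E = G^{\sigma_E}(F_E) = F_E + \sigma_E f_E$. For example, a
single vertex has $F = t$ and $f = z_1$. A single edge rooted at its tail has $F = t^2 + z_1t$ and
$f = z_2 + (a_1a_1)^*$; the same edge rooted at its head has $F = t^2 - z_1t$ and $f = z_2 - (a_1a_1)^*$.

The following facts are immediate by induction. The polynomial $F_C$ is monic of degree $|C|$, divisible by $t$, and
homogeneous of weight $|C|$. The number $\lambda(F_C)$ is at most the largest size of a branch of $C$. Furthermore,
$f_C - z_{|C|}$ involves only letters $a_m$ with $m < |C|$. In particular, a branch $E$ of size $k$ satisfies
\begin{equation}
\label{eq:linear}
\sigma_E G_E = z_k + \Gamma_E, \qquad\text{where } \lambda(\Gamma_E) < k.
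\end{equation}

The difference of two such polynomials factorizes as soon as the largest available letter cancels from it:

\begin{lemma}
\label{lem:factor}
Let $B$ and $B'$ be rooted trees of the same size, which is at least $2$, and let $k$ be the largest size of a branch of
either. Let $E_1,\ldots,E_m$ and $E'_1,\ldots,E'_{m'}$ be their branches of size $k$, and let $Q$ be $B$ with these
branches removed. If $U = F_B - F_{B'}$ does not involve $a_k$, then $m = m' \geq 1$ and
\[
U = \pm F_Q \prod_{i=1}^m \bigl(\sigma_{E'_i}G_{E'_i} - \sigma_{E_1}G_{E_1}\bigr).
\]
\end{lemma}

\begin{proof}
Define $Q'$ from $B'$ in the same way. By \eqref{eq:linear},
\[
F_B = \pm F_Q\prod_{i=1}^{m}(z_k + \Gamma_{E_i}), \qquad F_{B'} = \pm F_{Q'}\prod_{i=1}^{m'}(z_k + \Gamma_{E'_i}).
\]
View these as polynomials in $z_k$ over the ring of polynomials not involving $a_k$. At least one is non-constant, and
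their difference is constant. Hence $m = m' \geq 1$ and their leading coefficients agree. The constant $U$ can be
computed by substituting $-\Gamma_{E_1}$ for $z_k$; this annihilates $F_B$ and gives the stated product.
\end{proof}

\begin{proposition}
\label{prop:rooted}
If $F_B = F_{B'}$, then the rooted trees $B$ and $B'$ are isomorphic.
\end{proposition}

\begin{proof}
The two trees have the same size; proceed by induction on it, the case of size $1$ being trivial. By
Lemma~\ref{lem:factor} with $U = 0$, there are branches $E$ of $B$ and $E'$ of $B'$ with
$\sigma_EG_E = \sigma_{E'}G_{E'}$. The leading coefficients show that $\sigma_E = \sigma_{E'}$, and then the terms of
positive degree show that $F_E = F_{E'}$. Cancelling $G_E$ gives $F_{B-E} = F_{B'-E'}$. Now apply the induction
hypothesis to the pairs $E,E'$ and $B-E,B'-E'$.
\end{proof}

\section{Pruning and Lie elements}
\label{sec:unrooted}

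The aim of this section is to identify a part of $f_C$ that is independent of the root. The starting point is that the
derivations $D_\eta$ act by pruning limbs:

\begin{lemma}
\label{lem:prune}
Let $C$ be a rooted tree and $\eta$ a Lie element. Then, with $E$ running over the limbs of $C$,
\begin{align*}
D_\eta F_C &= \sum_E \sigma_E f_E(\eta)\,F_{C-E}, \\
D_\eta f_C &= f_C(\eta) + \sum_E \sigma_E f_E(\eta)\,f_{C-E}.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:commute}, the first formula implies the second. Suppose both hold for trees smaller than $C$. Then, for a
branch $B$ of $C$,
\[
D_\eta G_B = \sigma_B f_B(\eta) + \sum_{E} \sigma_E f_E(\eta)\,G^{\sigma_B}(F_{B-E}),
\]
where $E$ runs over the limbs of $B$. Every limb of $C$ is either a branch or a limb of exactly one branch, so the first
formula for $C$ follows on applying the derivation $D_\eta$ to the product \eqref{eq:defF}.
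\end{proof}

\begin{proposition}
\label{prop:y}
Let $T$ be an oriented tree, and let $C$ be $T$ with any choice of root. The restriction $y_T$ of $f_C$ to Lie elements
does not depend on this choice. It satisfies $y_T(a_m) = \delta_{m,|T|}$ and
\begin{equation}
\label{eq:cobracket}
y_T([\xi,\eta]) = \sum_E \sigma_E\, y_{T-E}(\xi)\,y_E(\eta),
\end{equation}
where $E$ runs over all sides of $T$.
\end{proposition}

\begin{proof}
The values on letters were noted in Section~\ref{sec:rooted}. Let $\xi$ and $\eta$ be Lie elements. Since $\xi$ has no
constant term, Lemma~\ref{lem:prune} gives
\[
f_C(\xi\eta) = (D_\eta f_C)(\xi) = \sum_E \sigma_E f_{C-E}(\xi) f_E(\eta),
\]
where $E$ runs over limbs. By induction on size, the factors on the right are $y_{T-E}(\xi)$ and $y_E(\eta)$. The two
sides of an edge have opposite signs, so subtracting $f_C(\eta\xi)$ yields the right-hand side of \eqref{eq:cobracket},
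in which the root plays no part.
\end{proof}

Call $H \in t\Sh[t]$ \defterm{null} if $I(H)$ vanishes on all Lie elements. Null polynomials form a vector space, and
$F_B - F_{B'}$ is null if and only if $y_B = y_{B'}$. For a word $w = a_{k_1}\cdots a_{k_s}$, write
\[
[a_m;w] = [[\cdots[a_m,a_{k_1}],\ldots],a_{k_s}].
\]

\begin{lemma}
\label{lem:null}
If $H$ is null, then $\deg H \leq \lambda(H)$.
\end{lemma}

\begin{proof}
Suppose that $m = \deg H > \lambda(H)$, and choose a word $w$ with $(H)_m(w) \neq 0$. The Lie element $[a_m;w]$ is $a_mw$
plus a linear combination of words that contain $a_m$ in some position other than the first. No word of the latter kind
occurs in $I(H)$, because $H$ does not involve $a_m$. Hence $I(H)([a_m;w]) = (H)_m(w) \neq 0$, and so $H$ is not null.
\end{proof}

It is useful to have a combinatorial description of the values of $y_T$ on these brackets. Let $S$ be a non-empty
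connected set of vertices of $T$. Each component $E$ of the complement of $S$ is a side of $T$; root it at its vertex
adjacent to $S$. Define
\begin{equation}
\label{eq:defM}
M_T = \sum_S t^{|S|} \prod_E \sigma_E f_E.
\end{equation}

\begin{lemma}
\label{lem:M}
For every $m \geq 1$ and every word $w$, it holds that $(M_T)_m(w) = y_T([a_m;w])$.
\end{lemma}

\begin{proof}
If $w$ is empty, both sides equal $\delta_{m,|T|}$. By Lemma~\ref{lem:prune} and the product rule, applying $D_{a_k}$ to
the term of \eqref{eq:defM} indexed by $S$ removes, in all possible ways, a side $E$ of size $k$ that is disjoint from
$S$, and multiplies by $\sigma_E$. Thus
\[
D_{a_k}M_T = \sum_{|E| = k} \sigma_E M_{T-E}.
\]
By \eqref{eq:cobracket}, $y_T([\xi,a_k]) = \sum_{|E|=k}\sigma_E y_{T-E}(\xi)$. The result follows by induction on the
length of $w$.
\end{proof}

Now let $C$ be rooted. Expanding \eqref{eq:defF} recursively shows that $F_C$ is the sum of those terms of
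\eqref{eq:defM} for which $S$ contains the root. For any other $S$, the vertex of $S$ nearest to the root of $C$ is the
root of a limb $E$, and $S \subseteq E$. Therefore
\begin{equation}
\label{eq:reroot}
M_C = F_C - \sum_E \sigma_E F_E\, f_{\overline{E}},
\end{equation}
where $E$ runs over the limbs of $C$, and $\overline{E}$ is $C - E$ rooted at its vertex adjacent to $E$.

\section{Rooted trees with the same functional}
\label{sec:tight}

This section proves that equality holds in Lemma~\ref{lem:null} when $H$ is a non-zero difference of the polynomials of
two rooted trees. The proof passes through formal linear combinations of rooted trees, to which $F$ and $M$ are extended
linearly.

Fix $\ell \geq 1$. For a rooted tree $C$ and $g \in \Sh[t]$, define $R(C,g) \in \Sh$ recursively by
\begin{equation}
\label{eq:defR}
R(C,g) = \sum_E \Bigl( \sigma_E\,(F_E)_\ell\, I(gF_{C-E}) + R\bigl(E,G^{-\sigma_E}(gF_{C-E})\bigr)\Bigr),
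\end{equation}
where $E$ runs over the branches of $C$. This is linear in $g$; extend it linearly in $C$. Notice that $R(C,g) = 0$ if
$|C| \leq \ell$.

As seen from the root of a branch $E$, the rest of $C$ is a further branch, of sign $-\sigma_E$, and the second argument
of $R$ records the factor that it contributes. Thus unwinding the recursion gives
$R(C,1) = \sum_E \sigma_E (F_E)_\ell f_{\overline{E}}$, summed over all limbs. By \eqref{eq:reroot},
\begin{equation}
\label{eq:MR}
(M_C)_\ell = (F_C)_\ell - R(C,1).
\end{equation}

For non-zero $H \in \Sh[t]$, let $\nu(H)$ be the largest number of occurrences of $a_\ell$ in a word of $H$. Define the
\defterm{initial part} $\init(H)$ by first keeping the terms with $\nu(H)$ occurrences of $a_\ell$ and then, among these,
the terms with the highest power of $t$. Since $\Sh[t]$ is an integral domain, $\nu$ is additive and $\init$ is
multiplicative on products. Moreover,
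\begin{equation}
\label{eq:init}
\init(G^\sigma(H)) = \init(H) \qquad\text{if $0 \neq H \in t\Sh[t]$ and $\deg H < \ell$,}
\end{equation}
because $I$ then introduces no new letter $a_\ell$, and $I(H)$ has degree $0$.

\begin{lemma}
\label{lem:rewrite}
Let $B$ and $B'$ be rooted trees of the same size. Suppose that $U = F_B - F_{B'}$ is non-zero, $\deg U < \ell$, and
$\lambda(U) \leq \ell$. Then there is a linear combination $\bU$ of rooted trees, with $F_{\bU} = U$, that has the
following property. For each non-zero $g \in \Sh[t]$ with $\deg(gU) < \ell$, there is $K \in t\Sh[t]$ such that
$R(\bU,g) = I(K)$ and:
\begin{enumerate}
\item if $\nu(U) = 0$, then $K = 0$;
\item if $\nu(U) > 0$, then $K \neq 0$ and $\init(z_\ell K) = \nu(U)\init(gU)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The proof is by induction on $|B|$. Let $k$ be the largest size of a branch of $B$ or $B'$, and distinguish two cases.

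Suppose first that $k \leq \ell$, and take $\bU = B - B'$. By \eqref{eq:linear}, $F_B$ and $F_{B'}$ are polynomials in
$z_\ell$ whose coefficients do not involve $a_\ell$, and
\[
R(B,g) = \sum_{|E| = \ell} \sigma_E I(gF_{B-E}) = I\Bigl(g\,\frac{\partial F_B}{\partial z_\ell}\Bigr),
\]
where $E$ runs over branches. The same holds for $B'$. So $K = g\,\partial U/\partial z_\ell$ has the required
properties, since $\nu(U)$ is the degree of $U$ in $z_\ell$.

Now suppose that $k > \ell$. Then $U$ does not involve $a_k$, so Lemma~\ref{lem:factor} applies; keep its notation. If
some $E'_i$ and $E_1$ had opposite signs, the corresponding factor of $U$ would have degree $k > \deg U$. Hence they all
have the same sign $\sigma$, and
\[
U = \epsilon F_Q\prod_{i=1}^m G^\sigma(U_i), \qquad\text{where } U_i = F_{E'_i} - F_{E_1} \text{ and } \epsilon = \pm1.
\]
Each $U_i$ is non-zero, with $\deg U_i \leq \deg U < \ell$ and $\lambda(U_i) \leq \lambda(U) \leq \ell$. Let $\bU_i$ be
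the combination supplied by the induction hypothesis. Attach $\bU_1,\ldots,\bU_m$ to the root of $Q$ as branches of sign
$\sigma$, expand multilinearly, and multiply by $\epsilon$. The resulting combination $\bU$ satisfies $F_{\bU} = U$.

Since $|Q| \leq \deg U < \ell$, the branches of $Q$ contribute nothing to \eqref{eq:defR}. Furthermore,
$(U_i)_\ell = 0$ for each $i$. Thus
\[
R(\bU,g) = \epsilon\sum_{i=1}^m R(\bU_i,g_i), \qquad\text{where } g_i = G^{-\sigma}\Bigl(gF_Q\prod_{j \neq i}
G^\sigma(U_j)\Bigr).
\]
Here $\deg(g_iU_i) = \deg(gU) < \ell$, and $\init(g_iU_i) = \epsilon\init(gU)$ by \eqref{eq:init}. Let $K_i$ be the
polynomial given by the induction hypothesis for $\bU_i$ and $g_i$, and put $K = \epsilon\sum_i K_i$. Then $K_i = 0$ if
$\nu(U_i) = 0$, and otherwise $\init(\epsilon z_\ell K_i) = \nu(U_i)\init(gU)$. These initial parts are positive
multiples of one another and so cannot cancel. Finally, $F_Q$ does not involve $a_\ell$, so $\sum_i\nu(U_i) = \nu(U)$.
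This gives (1) and~(2).
\end{proof}

\begin{theorem}
\label{thm:tight}
Let $B$ and $B'$ be non-isomorphic rooted trees with $y_B = y_{B'}$, and let $U = F_B - F_{B'}$. Then
$\deg U = \lambda(U) \geq 1$.
\end{theorem}

\begin{proof}
The values of $y_B$ on letters show that $|B| = |B'|$. By Proposition~\ref{prop:rooted}, $U \neq 0$, and so
$\deg U \geq 1$. Since $U$ is null, $\deg U \leq \lambda(U)$ by Lemma~\ref{lem:null}.

Suppose the inequality is strict, and apply Lemma~\ref{lem:rewrite} with $\ell = \lambda(U)$ and $g = 1$. Then
$\nu(U) > 0$, so $K \neq 0$. By \eqref{eq:MR},
\[
(M_{\bU})_\ell = (U)_\ell - I(K) = -I(K) \neq 0.
\]
On the other hand, $(M_{\bU})_\ell(w) = I(U)([a_\ell;w])$ for all words $w$ by Lemma~\ref{lem:M}, and these values are
zero because $U$ is null. This is a contradiction.
\end{proof}

\section{The chromatic quasisymmetric function and the largest branches}
\label{sec:chromatic}

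The previous sections made no use of colourings. This section shows that $X_T$ determines $y_T$, together with certain
sums over ways of removing largest branches.

Work in the Hopf algebra of quasisymmetric functions over $\qset(q)$ \cite{malvenuto_reutenauer}. Its coproduct is
evaluation on two sets of variables, the first preceding the second, and $*$ denotes the corresponding convolution of
linear functionals. A functional is \defterm{infinitesimal} if it vanishes on $1$ and on every product of two homogeneous
elements of positive degree. As in any connected graded Hopf algebra, the commutator of two infinitesimal functionals is
infinitesimal. Write $\alpha(T)$ for $\alpha(X_T)$.

Splitting the colours into $m$ consecutive ranges splits a colouring into colourings of $m$ induced subgraphs. The
function of a disconnected graph is the product of those of its components. Hence, for infinitesimal
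$\alpha_1,\ldots,\alpha_m$,
\begin{equation}
\label{eq:convolution}
(\alpha_1 * \cdots * \alpha_m)(T) = \sum_{(S_1,\ldots,S_m)} q^{\asc(S_1,\ldots,S_m)}\prod_{i=1}^m \alpha_i(S_i).
\end{equation}
The sum is over ordered partitions of $T$ into non-empty subtrees, and the exponent is the number of edges directed from
some $S_i$ to some $S_j$ with $i < j$.

\begin{lemma}
\label{lem:alpha}
For each Lie element $\xi$ that is homogeneous of weight $m$, there is an infinitesimal functional $\alpha_\xi$,
supported in degree $m$, such that for every oriented tree $T$ the value $\alpha_\xi(T)$ lies in $\qset[q]$ and equals
$y_T(\xi)$ at $q = 1$.
\end{lemma}

\begin{proof}
By linearity, it suffices to deal with iterated brackets of letters. Setting $N$ of the variables equal to $1$ and the
rest equal to $0$ turns a quasisymmetric function of degree $m \geq 1$ into a polynomial in $N$ without constant term.
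Let $\alpha_{a_m}$ extract $(-1)^{m-1}$ times the coefficient of $N$, and let it vanish in other degrees. This functional
is infinitesimal. A tree of size $m$ has chromatic polynomial $N(N-1)^{m-1}$, so $\alpha_{a_m}(T) = \delta_{m,|T|}$ at
$q = 1$.

Next, put $\alpha_{[\xi,\eta]} = (\alpha_\xi * \alpha_\eta - \alpha_\eta * \alpha_\xi)/(q-1)$. By
\eqref{eq:convolution},
\[
\alpha_{[\xi,\eta]}(T) = \sum_e \bigl(\alpha_\xi(T_e^-)\alpha_\eta(T_e^+) - \alpha_\xi(T_e^+)\alpha_\eta(T_e^-)\bigr).
\]
This is the recursion \eqref{eq:cobracket}, so the result follows by induction.
\end{proof}

\begin{proposition}
\label{prop:sides}
Let $T$ and $T'$ be oriented trees with $X_T = X_{T'}$. Then:
\begin{enumerate}
\item $y_T = y_{T'}$;
\item $T$ and $T'$ have the same number of sides of each size and sign.
\end{enumerate}
\end{proposition}

\begin{proof}
Part~(1) is immediate from Lemma~\ref{lem:alpha}. For part~(2), let $n$ be the common size, and put
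$\alpha = \alpha_{a_{n-m}}$ and $\beta = \alpha_{a_m}$. By \eqref{eq:convolution},
\[
\frac{q\,\alpha*\beta - \beta*\alpha}{q^2-1}(T) = \sum_e \alpha(T_e^-)\beta(T_e^+).
\]
At $q = 1$, this counts the sides of size $m$ and sign $+1$. Their complements are the sides of size $n-m$ and sign $-1$.
\end{proof}

Suppose now that $X_T = X_{T'}$ and that $T$ has size $n \geq 2$ and a single centroid. By part~(2), $T'$ also has a
single centroid, and $b(T') = b(T)$; call this number $b$. Root both trees at their centroids and fix a sign $\sigma$.
Again by part~(2), the two trees have the same number $k$ of branches of size $b$ and sign $\sigma$. Denote these by
$B_1,\ldots,B_k$ and $B'_1,\ldots,B'_k$, and let $Q$ and $Q'$ be the rooted trees that remain when they are removed.

\begin{proposition}
\label{prop:remove}
In this situation, suppose that $n - kb > b$. Let $\eta$ be a Lie element of weight $b$, and let $s$ be an indeterminate.
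Then the coefficient of each power of $s$ in
\begin{equation}
\label{eq:remove}
F_Q\prod_{i=1}^k\bigl(G_{B_i} + s\,y_{B_i}(\eta)\bigr) - F_{Q'}\prod_{i=1}^k\bigl(G_{B'_i} + s\,y_{B'_i}(\eta)\bigr)
\end{equation}
is null.
\end{proposition}

\begin{proof}
Let $0 \leq j \leq k$, and let $\xi$ be a Lie element of weight $n - jb$. Let $\beta$ and $\gamma$ be multiples of
$\alpha_\eta$, to be chosen shortly, and consider the functional
\[
\Theta = \sum_{u+v = j} \frac{1}{u!\,v!}\;\beta^{*u} * \alpha_\xi * \gamma^{*v}.
\]
Evaluate $\Theta(T)$ using \eqref{eq:convolution}. The subtree passed to $\alpha_\xi$ has size $n - jb > b$ and so
contains the centroid. Each of the other subtrees has size $b$ and avoids the centroid, and so is a whole branch. No edge
joins two branches. Therefore
\[
\Theta(T) = \sum_{J}\alpha_\xi(T - J)\prod_{E \in J} w_E,
\]
where $J$ runs over the sets of $j$ branches of size $b$, the tree $T - J$ is obtained by removing them, and
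\[
w_E = \begin{cases} \beta(E) + q\gamma(E) & \text{if $\sigma_E = +1$;} \\ q\beta(E) + \gamma(E) & \text{if
    $\sigma_E = -1$.}\end{cases}
\]
Since $q^2 - 1$ is invertible in $\qset(q)$, one can choose $\beta$ and $\gamma$ so that $w_E = \alpha_\eta(E)$ when
$\sigma_E = \sigma$ and $w_E = 0$ otherwise. The same calculation applies to $T'$, and $\Theta(T) = \Theta(T')$. Setting
$q = 1$ shows that
\[
\sum_{\substack{J \subseteq \{B_1,\ldots,B_k\} \\ |J| = j}} y_{T-J}(\xi)\prod_{E \in J} y_E(\eta)
\]
equals the corresponding sum for $T'$. Both sums vanish on Lie elements $\xi$ of any other weight. This is precisely the
statement that the coefficient of $s^j$ in \eqref{eq:remove} is null.
\end{proof}

\section{Reconstruction}
\label{sec:reconstruction}

The remaining task is to deduce from \eqref{eq:remove} that $T$ and $T'$ have a largest branch in common. The essential
case is that in which all the branches concerned have the same functional, so that only rooted information can tell them
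apart.

Two further ways of measuring a polynomial are needed. For $\ell \geq 1$, let $\deg_\ell$ be the degree in which $t$
counts as $1$, each occurrence of $a_\ell$ counts as $\ell$, and other letters count as $0$. It is additive on products,
and $\deg H \leq \deg_\ell H$. If $H$ is homogeneous of weight $w$, then $\deg_\ell H \leq w$. In particular,
$\deg_\ell F_C = \deg_\ell G^\sigma(F_C) = |C|$.

Let $N_\ell$ be the linear map that multiplies each $w^*$ by the number of occurrences of $a_\ell$ in $w$. It is a
derivation, it does not increase $\deg$, and it annihilates exactly those polynomials that do not involve $a_\ell$.
Furthermore,
\begin{equation}
\label{eq:drop}
\deg N_\ell H \leq w - \ell \qquad\text{if $H$ is homogeneous of weight $w$.}
\end{equation}

\begin{proposition}
\label{prop:core}
Let $B_1,\ldots,B_m,B'_1,\ldots,B'_m$, where $m \geq 1$, be rooted trees of size $b$ that all have the same functional
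$y$. Fix a sign $\sigma$, and put $G_i = G^\sigma(F_{B_i})$ and $G'_i = G^\sigma(F_{B'_i})$. Let $Q$ and $Q'$ be rooted
trees of size $r > b$ whose branches have size at most $b$. Suppose that the coefficient of each power of $Z$ in
\[
\Phi(Z) = F_Q\prod_{i=1}^m (Z + G_i) - F_{Q'}\prod_{i=1}^m (Z + G'_i)
\]
is null. Then $B_1$ is isomorphic to some $B'_i$ as a rooted tree.
\end{proposition}

\begin{proof}
Suppose not. Put $V_i = G'_i - G_1$ and $h_i = \deg V_i$. Since $V_i = G^\sigma(F_{B'_i} - F_{B_1})$,
Theorem~\ref{thm:tight} shows that $\lambda(V_i) = h_i \geq 1$, and that $a_{h_i}$ occurs in a term of $V_i$ that is
divisible by $t$. Thus
\begin{equation}
\label{eq:excess}
\deg_{h_i} V_i > h_i.
\end{equation}

Let $W = V_1\cdots V_m$ and $P = F_Q - F_{Q'}$. Let $e_j$ be the $j$-th elementary symmetric polynomial in
$G_1,\ldots,G_m$, let $e'_j$ be that in $G'_1,\ldots,G'_m$, and put $\Delta_j = e'_j - e_j$. Evaluating
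$\prod_i(Z + G'_i) - \prod_i(Z+G_i)$ at $Z = -G_1$ gives
\begin{equation}
\label{eq:W}
W = \sum_{j=1}^m \Delta_j(-G_1)^{m-j}.
\end{equation}

The coefficient of $Z^{m-j}$ in $\Phi$ is $Pe_j - F_{Q'}\Delta_j$. It is null and involves no letter of weight greater
than $b$. So, by Lemma~\ref{lem:null},
\begin{equation}
\label{eq:small}
\deg(Pe_j - F_{Q'}\Delta_j) \leq b \qquad\text{for $0 \leq j \leq m$.}
\end{equation}
Since $b < r$, this says that $\Delta_j$ is the quotient when $Pe_j$ is divided by the monic polynomial $F_{Q'}$. If $P$
were zero, then every $\Delta_j$ would be zero, and so would $W$. Hence $P \neq 0$. As the coefficient of $Z^m$, the
polynomial $P$ is null, so Theorem~\ref{thm:tight} gives
\[
p := \deg P = \lambda(P) \geq 1.
\]
Evaluating $\Phi$ at $Z = -G_1$ and using \eqref{eq:small} for $j \geq 1$ shows that
\begin{equation}
\label{eq:approx}
\deg\bigl(F_{Q'}W + P(-G_1)^m\bigr) \leq mb.
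\end{equation}
The second summand has degree $p + mb$, and so
\begin{equation}
\label{eq:balance}
r + \sum_{i=1}^m h_i = p + mb.
\end{equation}

The first aim is to show that $h_i \leq p$ for all $i$. Let $\ell > p$. Then $P$ does not involve $a_\ell$, so
$\deg_\ell(Pe_j) \leq p + jb$. Since $\deg_\ell F_{Q'} = \deg F_{Q'} = r$, no step of long division by $F_{Q'}$ increases
$\deg_\ell$ of the dividend; hence $\deg_\ell\Delta_j \leq p + jb - r$. By \eqref{eq:W} and \eqref{eq:balance},
\[
\sum_{i=1}^m \deg_\ell V_i = \deg_\ell W \leq p + mb - r = \sum_{i=1}^m h_i.
\]
As $\deg_\ell V_i \geq h_i$ for each $i$, equality holds for each $i$. By \eqref{eq:excess}, no $h_i$ equals $\ell$.
Thus $h_i \leq p$ for all $i$.

Now write $N = N_p$ and let $d = \deg NP$. Since $P$ involves $a_p$ and is divisible by $t$, it holds that $d \geq 1$.
The rest of the proof obtains two incompatible bounds on $d$.

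For a lower bound, apply $N$ to the polynomial in \eqref{eq:small} with $j = 1$. This shows that
\[
(NP)e_1 + P(Ne_1) - (NF_{Q'})\Delta_1 - F_{Q'}(N\Delta_1)
\]
has degree at most $b$. The first term has degree $d + b$. Since $\deg\Delta_1 \leq p + b - r$, the second and third
terms have degree at most $b$ by \eqref{eq:drop}. Therefore the last term has degree $d + b$; that is,
$N\Delta_1 \neq 0$ and $\deg N\Delta_1 = d + b - r$.

Notice that $\Delta_1 = H + \sigma I(H)$, where $H = \sum_i(F_{B'_i} - F_{B_i})$ is divisible by $t$ and has degree at
most $p + b - r < p$. If $H$ did not involve $a_p$, then neither would $I(H)$, and $N\Delta_1$ would be zero. Hence
$NH \neq 0$, so $\deg N\Delta_1 \geq 1$, and
\begin{equation}
\label{eq:lower}
d > r - b.
\end{equation}

For an upper bound, apply $N$ to the polynomial in \eqref{eq:approx}. The term $(NP)(-G_1)^m$ has degree $d + mb$. By
\eqref{eq:drop} and \eqref{eq:balance}, the terms $P\,N(G_1^m)$ and $(NF_{Q'})W$ have degree at most $mb$. Hence
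$F_{Q'}(NW)$ has degree $d + mb$. By the product rule, there is an index $i$ with $NV_i \neq 0$ and
\[
d + mb \leq r + \deg NV_i + \sum_{j \neq i}h_j.
\]
Since $V_i$ involves $a_p$ and $\lambda(V_i) = h_i \leq p$, it follows that $h_i = p$. So \eqref{eq:balance} becomes
$r + \sum_{j \neq i}h_j = mb$, and, using \eqref{eq:drop},
\begin{equation}
\label{eq:upper}
d \leq \deg NV_i \leq b - p.
\end{equation}

Finally, rewrite the last form of \eqref{eq:balance} as $r - b = \sum_{j \neq i}(b - h_j)$. The left-hand side is
positive, so the sum is non-empty. Each of its terms is at least $b - p$, which is positive by \eqref{eq:upper}. Thus
$r - b \geq b - p \geq d$, contradicting \eqref{eq:lower}.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $T$ be an oriented tree with at least two vertices that is not tied. If $T'$ is any oriented tree with
$X_{T'} = X_T$, then $T'$ is isomorphic to $T$.
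\end{theorem}

\begin{proof}
Since T1 fails, $T$ has a single centroid. Let $\sigma$ be the sign of some largest branch, and adopt the notation
introduced before Proposition~\ref{prop:remove}; thus $k \geq 1$. If $T$ has a largest branch of sign $-\sigma$, then $Q$
contains both this branch and the centroid, so $n - kb > b$. If not, then $n - kb > b$ because T2 fails. So
Proposition~\ref{prop:remove} applies. Write $y_i$ and $y'_i$ for $y_{B_i}$ and $y_{B'_i}$, regarded as linear forms on
the finite-dimensional space of Lie elements of weight $b$.

By Lemma~\ref{lem:null}, the coefficient of $s^j$ in \eqref{eq:remove} has degree at most $b$, which is less than
$n - jb$. Its coefficient of $t^{n-jb}$ therefore vanishes. That is, the $j$-th elementary symmetric polynomials in the
$y_i(\eta)$ and in the $y'_i(\eta)$ agree, for all $j$ and all $\eta$. Hence $\prod_i(Z + y_i) = \prod_i(Z + y'_i)$, and
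by unique factorization the branches can be numbered so that $y_i = y'_i$ for all $i$. Number them so that, in addition,
$y_i = y_1$ precisely when $i \leq m$.

Every $y_i$ takes the value $1$ at $a_b$, so the forms $y_i$ with $i > m$ are not proportional to $y_1$. Thus there is
$\eta_0$ such that $y_1(\eta_0) = 0$ and $\theta_i = y_i(\eta_0) \neq 0$ for all $i > m$. Put $\theta_i = 0$ for
$i \leq m$. Applying Proposition~\ref{prop:remove} to all rational linear combinations of $a_b$ and $\eta_0$ shows that
every coefficient of
\[
F_Q\prod_{i=1}^k(G_{B_i} + Z + \theta_iY) - F_{Q'}\prod_{i=1}^k(G_{B'_i} + Z + \theta_iY),
\]
viewed as a polynomial in $Y$ and $Z$, is null. The coefficient of $Y^{k-m}$ is $\theta_{m+1}\cdots\theta_k\,\Phi(Z)$,
where $\Phi$ is as in Proposition~\ref{prop:core}. By that result, $B_1$ is isomorphic as a rooted tree to some $B'_i$.
Therefore
\[
F_T - F_{T'} = G_{B_1}\bigl(F_{T-B_1} - F_{T'-B'_i}\bigr).
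\]
The left-hand side is null by Proposition~\ref{prop:sides}(1), and so has degree at most $b$ by Lemma~\ref{lem:null}. On
the right-hand side, the first factor has degree $b$ and the second is divisible by $t$. So the second factor is zero,
whence $F_T = F_{T'}$. By Proposition~\ref{prop:rooted}, $T$ and $T'$ are isomorphic.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Orientations of a given tree}

For many undirected trees, Theorem~\ref{thm:main} settles the conjecture for all orientations at once:

\begin{corollary}
Let $T_0$ be an undirected tree with $n \geq 2$ vertices and a single centroid, at which there are $k$ largest branches,
each of size $b$.
\begin{enumerate}
\item If $n > (k+1)b$, and in particular if $k = 1$, then every orientation of $T_0$ is determined among all oriented
  trees by its chromatic quasisymmetric function.
\item Otherwise, the same conclusion holds for a proportion at least $1 - 2^{1-k}$ of the orientations, and any other
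  orientation can be turned into one of these by reversing a single edge.
\end{enumerate}
\end{corollary}

\begin{proof}
In case~(1), no orientation is tied; note that $n > 2b$ because the centroid is unique. In case~(2), $k \geq 2$, and an
orientation is tied exactly when the $k$ largest branches have the same sign.
\end{proof}

The quasisymmetric $B$-polynomial of Awan \& Bernardi enumerates all colourings, proper or not, by colour frequencies,
ascents, and descents. One recovers $X_T$ from it by keeping the colourings in which every edge is an ascent or a
descent. Hence Theorem~\ref{thm:main} also answers, for all trees that are not tied, the question of whether this
polynomial distinguishes oriented trees, which was studied in \cite{narayanan_sawant}.

\subsection{Deleting a leaf}

Harary \& Palmer \cite{harary_palmer} proved that two leaves of a tree whose deletions give isomorphic trees are
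interchanged by an automorphism. Theorem~\ref{thm:tight} yields a result in the same spirit, in which isomorphism is
weakened to equality of chromatic quasisymmetric functions. No hypothesis on centroids is required.

\begin{proposition}
\label{prop:attach}
Let $B$, $B'$, and $E$ be rooted trees. Form $T$ and $T'$ by attaching $E$, with the same sign, as a new branch of $B$
and of $B'$ respectively. If $X_B = X_{B'}$ and $X_T = X_{T'}$, then $B$ and $B'$ are isomorphic as rooted trees.
\end{proposition}

\begin{proof}
Suppose not, and let $U = F_B - F_{B'}$. By Proposition~\ref{prop:sides}(1), both $U$ and $F_T - F_{T'} = UG_E$ are null.
By Theorem~\ref{thm:tight}, $\lambda(U) = \deg U \geq 1$. Lemma~\ref{lem:null} now gives
\[
\deg U + |E| = \deg(UG_E) \leq \lambda(UG_E) = \max\{\deg U,|E|\},
\]
which is impossible.
\end{proof}

Taking $E$ to be a single vertex gives the following:

\begin{corollary}
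\label{corol:leaf}
Let $T$ and $T'$ be oriented trees, and let $v$ and $v'$ be leaves of $T$ and $T'$ that are both sources or both sinks.
If $X_T = X_{T'}$ and $X_{T-v} = X_{T'-v'}$, then there is an isomorphism from $T$ to $T'$ that maps $v$ to $v'$.
\end{corollary}

\subsection{Tied trees?}

Theorem~\ref{thm:main} reduces the conjecture of Aval, Djenabou \& McNamara to the following:

\begin{question}
Are two tied oriented trees with the same chromatic quasisymmetric function necessarily isomorphic?
\end{question}

The inequality $n - kb > b$, which fails for tied trees, is essential at two points of the argument. In
Proposition~\ref{prop:remove}, it forces the piece left after removing $k$ largest branches to contain the centroid. In
Proposition~\ref{prop:core}, it makes each $\Delta_j$ an exact quotient in a division. On the other hand,
Theorem~\ref{thm:tight} and Corollary~\ref{corol:leaf} hold for all trees. Thus, to answer the question positively, it
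would suffice to show that two tied trees with the same function have leaves of the same kind whose deletions again have
the same function.

\end{document}
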